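\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Period adding and complete devil's staircases in periodically driven spiking models of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study integrate-and-fire models in which all past spikes act, through a memory kernel, on the threshold or on an inhibitory current. Their state space can have any finite dimension or be infinite-dimensional. We prove that, if the kernel is convex and decays exponentially in a suitable sense, two spike trains evoked by the same input eventually alternate or converge to each other.

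For an arbitrary periodic input this reduces the asymptotic dynamics to that of a monotone circle map. The firing rate does not depend on the initial state, locked patterns are the words of the Farey tree, and unlocked trains follow a single irrational rotation. Neither contraction nor weak adaptation is assumed. We also prove that the firing rate is a complete devil's staircase for the two classical stimuli of an excitable cell. The unlocked parameters have Hausdorff dimension zero for square waves, and Lebesgue measure zero for sinusoids acting on linear models. Finally, we show that monotonicity of the kernel is necessary and sufficient for uniqueness of the firing rate, and that it does not suffice for period adding.
\end{abstract}

\section{Introduction}
Integrate-and-fire models describe an excitable cell by a differential equation, a threshold and a reset. When the cell receives a periodic stimulus, one wants to know whether its firing rate is independent of the initial state, which locked patterns can occur, and how much of the parameter space is locked.

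With one state variable, these questions lead to monotone circle maps, possibly discontinuous \cite{KHR,Bre,GeH}. For such maps the abundance of locking has been studied in depth \cite{Kee,Boy,Vee,Swi}. Granados, Krupa and Cl\'ement \cite{GKC} treated nonlinear one-dimensional models driven by square waves. Using the stroboscopic map, they described a period adding structure, in which the periodic patterns are ordered by the Farey tree and the firing rate is a devil's staircase. They proposed three extensions: general periodic forcings, expansive subthreshold dynamics, and higher dimensions, in particular a dynamic threshold.

The last extension matters most in applications, since adaptation requires additional variables. It is also where circle maps cease to be available. The main tool has been the theory of quasi-contractions \cite{GT,GAK}, which requires strong contraction. Granados and Huguet \cite{GH} verified its hypotheses semi-rigorously, at some parameter values, for the planar model of \cite{MHR}, and observed period adding numerically. The recent study \cite{BBS} of that model also finds such patterns, and leaves open the construction of a rotation number and a Farey organization. Some restriction is unavoidable, because dynamic thresholds can produce multistability \cite{GH} and chaos \cite{CLP}.

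In this work we carry out the three extensions simultaneously for spike-triggered adaptation. We do not use a map of the state space. We describe the cell by its spike times, as in the spike response formalism \cite{GK}, so that the additional variables enter only through a kernel. The key observation is that, for convex kernels, an exponentially weighted integral of the difference between two spike counts cannot turn back once it has left a fixed interval. Applied to a train and its time translates, this gives a rotation theory in every dimension. A second use of convexity, which interpolates between trains with different firing rates, shows that the staircase is complete. This second argument allows tangencies with the threshold and needs no distortion estimates.

Several ingredients have antecedents. Comparison principles, well-ordered sequences and hull functions are standard for monotone recurrence relations \cite{ALD,Ang}. A comparison principle for a discrete-time neuron with adaptive threshold appears in \cite[Theorem 16]{HR}. Convexity is known to select Sturmian configurations in minimization problems \cite{Hub,BB,Bou}, although our system is not variational. The discrete-time neuron with a single exponential kernel, which is one-dimensional, was analyzed in \cite{NS,Hat}. To our knowledge the four theorems below are new, already for a leaky integrate-and-fire neuron with one adaptation variable.

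Section~\ref{sec:results} introduces the model and states the results, which are proved in section~\ref{sec:proofs}. Section~\ref{sec:examples} checks the hypotheses for standard models and shows what fails without them.

\section{Background and results}\label{sec:results}
We consider spike times $t_0\le t_1\le\dots$ generated by
\begin{equation}\label{eq:model}
\begin{aligned}
t_{n+1}&=\inf\{t\ge t_n:\ w_n(t)\le H(t,t_n)\},\\
w_n(t)&=w_0(t)+\sum_{j=1}^n\eta(t-t_j),\qquad t\ge t_n .
\end{aligned}
\end{equation}
The function $H(t,s)$ contains the input. It is the excess of the potential over the resting threshold at time $t$, for a cell that last fired at time $s$. The function $w_n$ is the inhibition left by the past spikes, and $\eta$ is the \emph{kernel}. For example, take
\begin{equation}\label{eq:dynthr}
\dot v=f(v)+I(t),\qquad v=\theta+w(t)\ \longrightarrow\ v=0 .
\end{equation}
Then $H(t,s)=V(t;s)-\theta$, where $V(\cdot\,;s)$ is the solution that vanishes at time $s$. This is the model of \cite{GKC} with a dynamic threshold. Linear systems of any dimension whose reset is a fixed jump correspond to $H(t,s)=h(t)$; see section~\ref{sec:examples}.

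An \emph{initial condition} is a time $t_0$ and a continuous function $w_0$ with $|w_0(t)|\le B_0\,\eta(t-t_0)$ for some $B_0$ and all $t\ge t_0$. The resulting sequence is a \emph{spike train}. If the set in \eqref{eq:model} is empty, all later spike times are $+\infty$. We write $N(t)=\max\{n:t_n\le t\}$. Our hypotheses are the following.
\begin{enumerate}[H.1]
\item $H$ is continuous on $\{t\ge s\}$ and nonincreasing in $s$.
\item $\eta\in C^1([0,\infty))$ tends to $0$, $k:=-\eta'$ is positive, and $e^{cr}k(r)$ is nonincreasing for some $c>0$.
\item $H(t+1,s+1)=H(t,s)$.
\end{enumerate}
Condition H.3 says that the input is periodic, with time measured in periods. Condition H.2 holds for every finite sum of decaying exponentials with positive coefficients, whatever their size. It implies that $\eta$ is positive and convex, and that
\begin{equation}\label{eq:kernel}
k(r+s)\le e^{-cs}k(r),\qquad \eta(r+s)\le e^{-cs}\eta(r),\qquad \eta\le k/c
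\end{equation}
for $r,s\ge0$. Spike times cannot accumulate, since $w_n(t_{n+1})$ would tend to infinity while $H$ stayed bounded.

The first result does not require a periodic input.

\begin{theorem}[Interlacing]\label{th:inter}
Assume H.1--H.2, and let $(t_n)$ and $(t'_n)$ be two infinite spike trains. There is an integer $m$ such that either $t'_{n+m-1}\le t_n\le t'_{n+m}$ for all large $n$, or $t'_{n+m}-t_n=O(e^{-ct_n})$.
\end{theorem}

Under H.3, a \emph{limit train} is a sequence $(\xi_j)_{j\in\ZZ}$ that is a termwise limit of $(t_{n_i+j}-q_i)_j$ for some spike train, with $n_i\to\infty$ and $q_i\in\ZZ$.

\begin{theorem}[Rotation theory]\label{th:rot}
Assume H.1--H.3. The firing number $\rho=\lim_{t\to\infty}N(t)/t$ exists, is finite, and does not depend on the initial condition. Suppose $\rho>0$ and put $\omega=1/\rho$.
\begin{enumerate}[i)]
\item Limit trains are well ordered: for all $j$ and all integers $p,q\ge0$,
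\[
p\omega\le q\ \Rightarrow\ \xi_{j+p}\le\xi_j+q,\qquad p\omega\ge q\ \Rightarrow\ \xi_{j+p}\ge\xi_j+q .
\]
Every interval $(t,t+q]$ contains $\lfloor q\rho\rfloor$ or $\lceil q\rho\rceil$ of their spikes.
\item If $\rho=p/q$ in lowest terms, every spike train satisfies $t_n-\xi_n\to0$ for a sequence with $\xi_{n+p}=\xi_n+q$. For each $t$ there is $x$ such that, for all $i\in\ZZ$, the number of spikes of $\xi$ in $(t+i,t+i+1]$ is
\begin{equation}\label{eq:word}
\lfloor x+(i+1)\rho\rfloor-\lfloor x+i\rho\rfloor .
\end{equation}
\item If $\rho$ is irrational, there is a nondecreasing left-continuous function $u$, with $u(x+1)=u(x)+1$, such that every spike train satisfies
\[
u(x+n\omega)-Ce^{-ct_n}\le t_n\le u\big((x+n\omega)^+\big)+Ce^{-ct_n}
\]
for some phase $x$ and some constant $C$. The \emph{hull function} $u$ is the same for all initial conditions.
\end{enumerate}
\end{theorem}

Write $\mathcal L$ for $\lfloor\rho\rfloor$ spikes in a period and $\mathcal R$ for $\lfloor\rho\rfloor+1$. Then \eqref{eq:word} is the Christoffel word of the Farey tree. The word of a mediant is the concatenation of the words of its parents, which is the period adding rule \cite{GAK}.

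We next vary a parameter $\lambda$ in an open interval, such as the amplitude or the mean of the input. We assume H.1--H.3 for each $H_\lambda$, with a fixed kernel, and consider two more conditions.
\begin{enumerate}[H.1]\setcounter{enumi}{3}
\item $H_\lambda$ and $\partial_\lambda H_\lambda$ are continuous in $(\lambda,t,s)$. Moreover $\partial_\lambda H_\lambda\ge0$, with strict inequality wherever $H_\lambda\ge0$.
\item There is $d\in(0,1)$ such that, for all $\lambda$, the spikes of all limit trains lie in the \emph{windows} $[m,m+d]$, $m\in\ZZ$.
\end{enumerate}
Condition H.5 says that the cell is silent during part of each period, as assumed in \cite{GKC,GH}.

\begin{theorem}[Devil's staircase]\label{th:stair}
Under H.1--H.4, $\rho(\lambda)$ is continuous and nondecreasing, and takes each irrational value at most once. If H.5 also holds, each rational number in the interior of its range is taken on an interval of positive length.
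\end{theorem}

\begin{theorem}[Completeness]\label{th:complete}
Assume H.1--H.5 and let $\EE=\{\lambda:\rho(\lambda)\notin\mathbb Q\}$.
\begin{enumerate}[i)]
\item Suppose $H_\lambda(t,s)=h_\lambda(t)$, with $h_\lambda$ concave and $\partial_\lambda h_\lambda>0$ on $[0,d]$. Then $\EE$ has Lebesgue measure zero.
\item Suppose that on each set
\[
\Delta_m=\{(t,s):\ 0\le s\le d,\ m\le t\le m+d,\ s\le t\},\qquad m=0,1,\dots,
\]
$H_\lambda$ is $C^1$, with derivatives continuous in $(\lambda,t,s)$, and that $(\partial_t+\partial_s)H_\lambda\ge0$, with strict inequality if $m\ge1$. Then $\EE$ has Hausdorff dimension zero. When $\rho$ is a positive rational, all spike trains converge to the same periodic sequence, up to relabeling and translation by whole periods.
\end{enumerate}
\end{theorem}

Part i) covers sinusoidal inputs with subthreshold mean. Part ii) covers square waves, including the nonlinear model \eqref{eq:dynthr}.

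\section{Dynamics of the spike trains}\label{sec:proofs}

\subsection{Comparison and firing number}\label{sec:comp}
In this subsection we assume H.1, and only that $\eta$ is continuous, positive and nonincreasing. Consider a nondecreasing sequence $t'_n\to\infty$ and functions $w'_n=w'_0+\sum_{j=1}^n\eta(\cdot-t'_j)$. We call it \emph{admissible} if $w'_n(t'_{n+1})\le H(t'_{n+1},t'_n)$ whenever $t'_{n+1}$ is finite. Spike trains are admissible.

\begin{lem}\label{lem:comp}
Let $(t_n)$ be a spike train and let $(t'_n)$ be admissible. If $t_n\le t'_{n'}$ and $w_n\le w'_{n'}$ on $[t'_{n'},\infty)$, then $t_{n+i}\le t'_{n'+i}$ for all $i\ge0$.
\end{lem}
\begin{proof}
If $t=t'_{n'+1}$ is finite, then $w_n(t)\le w'_{n'}(t)\le H(t,t'_{n'})\le H(t,t_n)$. Hence $t_{n+1}\le t$. Since $\eta$ is nonincreasing, $w_{n+1}\le w'_{n'+1}$ on $[t,\infty)$, and we can iterate.
\end{proof}

\begin{lem}\label{lem:count}
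Let $(t_n)$ be a spike train and let $(t'_n)$ be admissible. Let $t_*\ge t_0,t'_0$ and $B\ge1$ be such that, for $t\ge t_*$,
\[
w_{N(t_*)}(t)\le B\eta(t-t_*),\qquad w'_{N'(t_*)}(t)\ge-B\eta(t-t_*).
\]
If $m\in\ZZ$ and $N(t_*)-N'(t_*)+m\ge2B$, then $N-N'+m\ge0$ on $[t_*,\infty)$.
\end{lem}
\begin{proof}
Put $n=N(t_*)$ and $n'=n+m$. We may assume $t'_{n'}<\infty$. At least $2B$ of the times $t'_j$ with $j\le n'$ are later than $t_*$, and each contributes at least $\eta(t-t_*)$ to $w'_{n'}(t)$. Thus $t_n\le t'_{n'}$ and $w_n\le w'_{n'}$, and lemma~\ref{lem:comp} applies.
\end{proof}

\begin{prop}\label{pro:rate}
Assume also H.3. Then $\rho$ exists, is finite, does not depend on the initial condition, and is nondecreasing in $H$. Along each train $N(t+1)-N(t)$ is bounded. If a nondecreasing sequence $(y_n)_{n\in\ZZ}$ with $y_{n+p}=y_n+q$, $p,q\ge1$, satisfies
\begin{equation}\label{eq:adm}
\sum_{j<n}\eta(y_n-y_j)\le H(y_n,y_{n-1}),\qquad 1\le n\le p,
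\end{equation}
then $\rho\ge p/q$.
\end{prop}
\begin{proof}
For an integer $q\ge0$, the translate $t'_n=t_n-q$ is a spike train with $N'(t)=N(t+q)$. The hypotheses of lemma~\ref{lem:count} hold at $t_*=t_0$ with an integer $B$ independent of $q$, because $w_0(t+q)\ge-B_0\eta(t-t_0)$. Therefore
\[
N(t+q)-N(t)\le a_q:=N(t_0+q)-N(t_0)+2B,\qquad t\ge t_0 .
\]
The case $q=1$ is the stated bound. The sequence $a_q$ is subadditive, so $\rho$ exists and is finite.

By lemma~\ref{lem:count}, $N-N'$ is bounded below whenever the second sequence is another spike train, a spike train for a smaller $H$, or the sequence $y$ with $w'_0=\sum_{j\le0}\eta(\cdot-y_j)$. This gives the remaining claims.
\end{proof}

\subsection{Interlacing}
From now on we assume H.2. The next proposition says that a lead which is not exponentially small is never lost.

\begin{prop}\label{pro:lead}
Let $(t_n)$, $(t'_n)$ be infinite spike trains. Let $t_*\ge t_0,t'_0$ and $B\ge1$ be such that $|w_{N(t_*)}|$ and $|w'_{N'(t_*)}|$ are at most $B\eta(\cdot-t_*)$ on $[t_*,\infty)$. If
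\begin{equation}\label{eq:lead}
e^{c(t'_{n+m}-t_*)}>e^{c(t_n-t_*)}+8B+1
\end{equation}
for some $n$ and $m$, then $t_j\le t'_{j+m}$ for all $j\ge n$.
\end{prop}
\begin{proof}
Relabel the second train so that $m=0$, and take $t_*=0$. The function $E=N-N'$ is integer valued, right-continuous and piecewise constant. By \eqref{eq:lead}, the interval $J=[\max(t_n,0),t'_n)$ is nonempty, and $E\ge1$ on it. It suffices to show that $E\ge0$ on $[t'_n,\infty)$.

If $E(0)\ge2B$, this is lemma~\ref{lem:count}. If $E(0)\le-2B$, the same lemma gives $E\le0$ on $[0,\infty)$, which is false. So assume $|E(0)|<2B$, and define
\[
G(s)=c\int_0^se^{cr}E(r)\,dr,\qquad \tau=\inf\{s\ge0:|G(s)|>4B\}.
\]
By \eqref{eq:lead}, $G$ increases by more than $8B$ along $J$, so $\tau<t'_n$. We claim that $G(\tau)E(s)\ge0$ for all $s\ge\tau$. Since $E\ge1$ just before $t'_n$, the claim forces $G(\tau)>0$ and proves the proposition.

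The claim is symmetric in the two trains, so suppose $G(\tau)=4B$. Then $E(\tau)\ge1$. Assume there is a first time $\sigma>\tau$ with $E(\sigma)<0$. Put $i=N(\sigma)$ and $b=t'_i$. Then
\begin{equation}\label{eq:over}
t'_{i+1}\le\sigma<t_{i+1}.
\end{equation}
Since $N'(\tau)\le N(\tau)-1\le i-1$, we have $\tau<b\le\sigma$. Also $t_i\le b$, since otherwise $b<\sigma$ and $E(b)<0$. As $G$ is nondecreasing on $[\tau,\sigma]$,
\begin{equation}\label{eq:record}
G(b)\ge4B,\qquad G(b)\ge G(s)\quad\text{for }0\le s\le b .
\end{equation}

Let $t\ge b$. Write $\eta(t-t_j)=\eta(t-b)-\int_{t_j}^bk(t-s)\,ds$ for the spikes of both trains that are later than $0$ and have index at most $i$. Summing gives
\[
w'_i(t)-w_i(t)=\int_0^bk(t-s)E(s)\,ds+E(0)\eta(t)+w'_{N'(0)}(t)-w_{N(0)}(t).
\]
The last three terms add up to at least $-4B\eta(t)\ge-4Bk(t)/c$. By H.2, the function $\phi(s)=e^{-cs}k(t-s)$ is nondecreasing. Integration by parts and \eqref{eq:record} give
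\[
c\int_0^bk(t-s)E(s)\,ds=\int_0^b\phi\,dG=\phi(0)G(b)+\int_0^b\big(G(b)-G\big)\,d\phi\ge4Bk(t).
\]
Hence $w_i\le w'_i$ on $[b,\infty)$. Lemma~\ref{lem:comp} yields $t_{i+1}\le t'_{i+1}$, which contradicts \eqref{eq:over}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:inter}]
Fix $t_*$ and $B$ as in proposition~\ref{pro:lead}, and apply it in both directions. For every $m$, one of the following holds:
\begin{equation}\label{eq:tri}
\begin{gathered}
t_n\le t'_{n+m}\ \text{for all large }n,\qquad t_n\ge t'_{n+m}\ \text{for all large }n,\\
\text{or}\qquad t'_{n+m}-t_n=O(e^{-ct_n}).
\end{gathered}
\end{equation}
By lemma~\ref{lem:count}, the first alternative holds for large $m$ and the second for large $-m$. If the third never holds, there is an $m$ such that the first holds for $m$ and the second for $m-1$.
\end{proof}

\subsection{Periodic inputs and symbolic sequences}
\begin{proof}[Proof of theorem~\ref{th:rot}]
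The first assertion is in proposition~\ref{pro:rate}. Let $\rho>0$ and fix a train. The number of spikes per period is bounded, so \eqref{eq:kernel} gives a constant $B\ge1$ with $|w_{N(r)}(t)|\le B\eta(t-r)$ for all $t\ge r\ge t_0$. Thus proposition~\ref{pro:lead} applies to $(t_n)$ and $(t_n-q)$, with $t_*=t_0$ and with the same $B$ for all integers $q\ge0$.

The Ces\`aro mean of $t_{n+p}-q-t_n$ is $p\omega-q$. If this mean is negative, the sequence cannot be eventually nonnegative, so \eqref{eq:lead} fails for every $n$. The case of a positive mean is symmetric. Taking logarithms, we find $n_0$ and $C$ such that, with $\varepsilon_n=Ce^{-ct_n}$,
\begin{equation}\label{eq:order}
\begin{aligned}
p\omega<q\ &\Rightarrow\ t_{n+p}-q\le t_n+\varepsilon_n,\\
p\omega>q\ &\Rightarrow\ t_{n+p}-q\ge t_n-\varepsilon_n,
\end{aligned}
\end{equation}
for all $n\ge n_0$ and all integers $p,q\ge0$. In particular
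\begin{equation}\label{eq:dev}
|t_{n+p}-t_n-p\omega|\le1+\varepsilon_n .
\end{equation}

Suppose $\rho=p/q$ in lowest terms. By \eqref{eq:tri}, the sequence $t_{n+p}-q-t_n$ eventually has one sign or is summable. In both cases $t_{n+ip}-iq$ converges as $i\to\infty$, since it is bounded by \eqref{eq:dev}. This gives the periodic limit in ii).

The inequalities in i) follow from \eqref{eq:order} when $p\omega\ne q$, and from this periodicity when $p\omega=q$. Taking $p=\lfloor q\rho\rfloor$ and $p=\lceil q\rho\rceil$ gives the spike counts.

To obtain \eqref{eq:word}, let $n_i$ be the index of the last spike of $\xi$ in $(-\infty,t+i]$. The numbers $n_i-i\rho$ form a periodic sequence, and by i) any two of them differ by less than $1$. If $x$ is their maximum, then $n_i=\lfloor x+i\rho\rfloor$.

Now let $\rho$ be irrational, and define
\[
u(x)=\lim_{M\to\infty}\ \sup\{t_n-q:\ n\ge M,\ q\in\ZZ,\ n\omega-q<x\}.
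\]
This function is finite by \eqref{eq:dev}, is nondecreasing, and satisfies $u(x+1)=u(x)+1$. Let $n\ge n_0$. The first line of \eqref{eq:order} gives $u(n\omega)\le t_n+\varepsilon_n$. If $x>n\omega$, there are arbitrarily large $n'$, and integers $q$, with $n\omega<n'\omega-q<x$. So the second line gives $u(x)\ge t_n-\varepsilon_n$. Replacing $u$ by its left-continuous version, we obtain the estimate in iii) with phase $0$.

Let $\tilde u$ be constructed in the same way from another train $(t'_n)$. Let $a=m\omega-q$ with $m,q\in\ZZ$. By \eqref{eq:tri}, the sequence $t'_{n+m}-q-t_n$ has nonnegative lower limit or nonpositive upper limit. Since $n\omega$ is dense modulo $1$, either $\tilde u(\cdot+a)\ge u$ almost everywhere or $\tilde u(\cdot+a)\le u$ almost everywhere. On the other hand,
\[
\int_0^1\big(\tilde u(x+a)-u(x)\big)\,dx=a-a_*
\]
for a constant $a_*$. Letting $a$ approach $a_*$ from both sides gives $\tilde u(\cdot+a_*)=u$.
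\end{proof}

We will need the equation satisfied by limit trains. If $t_{n+1}>t_n$, then $w_n(t_{n+1})=H(t_{n+1},t_n)$ by continuity. This equality implies $w_{n+1}(t_{n+1})>H(t_{n+1},t_{n+1})$, and hence $t_{n+2}>t_{n+1}$. So it holds for all large $n$. By dominated convergence, every limit train satisfies
\begin{equation}\label{eq:thr}
\sum_{j<n}\eta(\xi_n-\xi_j)=H(\xi_n,\xi_{n-1}),\qquad n\in\ZZ .
\end{equation}
Likewise $\sum_{j<n}\eta(t-\xi_j)\ge H(t,\xi_{n-1})$ for $\xi_{n-1}<t<\xi_n$.

In the irrational case, $(u(x+j\omega))_j$ is a limit train for all but countably many $x$. By left-continuity it satisfies \eqref{eq:thr} for every $x$. Under H.5 all values of $u$ lie in the windows, and we translate its argument so that
\begin{equation}\label{eq:norm}
u(x)\in[m,m+d]\qquad\text{for }m<x\le m+1,\ m\in\ZZ .
\end{equation}

\begin{remark}
A periodic limit train may touch the threshold without firing there. This is the same phenomenon as the fixed points at a border collision in \cite{GKC}.
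\end{remark}

\subsection{The devil's staircase}
Given $p,q\ge1$ and a sequence $(z_j)_{j\in\ZZ}$, its \emph{closure} is the sequence $y$ with $y_j=z_j$ for $1\le j\le p$ and $y_{j+p}=y_j+q$ for all $j$. We bound $\rho$ from below by checking \eqref{eq:adm} for suitable closures.

\begin{lem}\label{lem:fast}
Let $\zeta$ be a limit train for a function $\tilde H$ with firing number larger than $p/q$. Suppose $\zeta_p-q\le\zeta_0-g$ with $g>0$. If $H\ge\tilde H-gk(q)$ on $\{0\le t-s\le q\}$, then the firing number of $H$ is at least $p/q$.
\end{lem}
\begin{proof}
Let $y$ be the closure of $\zeta$. By theorem~\ref{th:rot}\,i), $y_j\le\zeta_j$ for $j\le0$, and $y_0\le\zeta_0-g$. So $y$ is nondecreasing. For $1\le n\le p$ we have $y_n-y_0\le q$, and therefore
\[
\sum_{j<n}\eta(y_n-y_j)\le\tilde H(\zeta_n,\zeta_{n-1})-gk(q)\le\tilde H(y_n,y_{n-1})-gk(q).
\]
Thus \eqref{eq:adm} holds for $H$.
\end{proof}

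Now fix $\lambda_0\in\EE$, with its $\omega$ and $u$. Let $q/p$ run over the continued fraction convergents of $\omega$ that are smaller than $\omega$, with $p$ large. Then $\delta=p\omega-q$ lies in $(0,1/p)$, and $q/p>\max(\omega/2,\delta)$. Moreover the distance from $j\omega$ to $\ZZ$ exceeds $\delta$ for $0<|j|<p$. Put
\begin{equation}\label{eq:xi}
\xi_j=u(1-\delta+j\omega),\qquad \ell_j=\xi_{j+p}-q-\xi_j=u(1+j\omega)-u(1+j\omega-\delta),
\end{equation}
so that $0\le\ell_j\le1$. With $\gamma=e^{-c\omega/2}$, define
\[
\sigma_p=\frac{e^{2c}}{1-\gamma}\sum_{j\le0}\gamma^{|j|}\ell_j .
\]
Since $u$ is left-continuous, $\sigma_p\to0$ as $p\to\infty$.

\begin{lem}\label{lem:close}
Let $z$ and its closure $y$ be nondecreasing, with $y_0-y_j\ge|j|\omega/2-2$ for $j\le0$. Suppose that, for some $g\ge0$,
\[
z_p-q-z_0\le\ell_0-g,\qquad z_{j+p}-q-z_j\le\ell_j\quad(j<0).
\]
Then, for $1\le n\le p$,
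\[
\sum_{j<n}\eta(y_n-y_j)\le\sum_{j<n}\eta(z_n-z_j)+k(y_n-y_0)(\sigma_p-g).
\]
\end{lem}
\begin{proof}
Only the terms with $j\le0$ differ. Let $L_j=\ell_j+\ell_{j+p}+\cdots$, where the sum runs over nonpositive indices. Then $y_j-z_j\le L_j$ and $y_0-z_0\le L_0-g$. Convexity of $\eta$ gives
\[
\eta(y_n-y_j)-\eta(y_n-z_j)\le k(y_n-y_j)(y_j-z_j).
\]
By \eqref{eq:kernel}, $k(y_n-y_j)\le e^{2c}\gamma^{|j|}k(y_n-y_0)$. It remains to sum over $j$ and use $e^{2c}\sum_{j\le0}\gamma^{|j|}L_j\le\sigma_p$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:stair}]
Monotonicity is in proposition~\ref{pro:rate}.

\emph{Continuity.} Fix $0<p/q<r$ and suppose $\rho(\lambda')>r$. For a limit train $\zeta$ at $\lambda'$, the mean of $\zeta_{j+p}-\zeta_j$ is less than $p/r$. After relabeling, lemma~\ref{lem:fast} applies with $g=q-p/r$. Hence $\rho\ge p/q$ on a neighborhood of $\lambda'$ whose radius is locally uniform in $\lambda'$. Since $p/q$ and $r$ are arbitrary, $\rho$ is both lower and upper semicontinuous.

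\emph{Rational values.} Assume H.5 and $\rho(\lambda')>p/q$. The integers $\lfloor\zeta_{j+p}\rfloor-\lfloor\zeta_j\rfloor$ have mean less than $q$, so one of them is at most $q-1$. Lemma~\ref{lem:fast} then applies with $g=1-d$. Thus $\rho\ge p/q$ on a neighborhood of $\lambda'$ of locally uniform radius. Letting $\lambda'$ decrease to $\sup\{\lambda:\rho(\lambda)=p/q\}$ shows that this level set has positive length.

\emph{Irrational values.} Let $\lambda_0\in\EE$ and let $y$ be the closure of the sequence $\xi$ in \eqref{eq:xi}. Then $y_j=u(x_j)$, with $x_0=1$ and $1+jq/p-\delta<x_j\le1+jq/p$. So lemma~\ref{lem:close} applies with $z=\xi$ and $g=0$, and gives
\[
\sum_{j<n}\eta(y_n-y_j)\le H_{\lambda_0}(\xi_n,\xi_{n-1})+k(0)\sigma_p,\qquad1\le n\le p.
\]
We have $H_{\lambda_0}(\xi_n,\xi_{n-1})>0$ by \eqref{eq:thr}, and $\xi_n-\xi_{n-1}\le\omega+1$. By H.4 and compactness, there is $a>0$ such that $H_\lambda-H_{\lambda_0}\ge a(\lambda-\lambda_0)$ at all these points, for $\lambda>\lambda_0$ near $\lambda_0$. The pair $(y_n,y_{n-1})$ equals $(\xi_n,\xi_{n-1})$, except that $y_0=\xi_0+\ell_0$. Therefore \eqref{eq:adm} holds, and $\rho(\lambda)\ge p/q$, as soon as
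\begin{equation}\label{eq:dist}
a(\lambda-\lambda_0)\ge k(0)\sigma_p+\big|H_\lambda(\xi_1,\xi_0+\ell_0)-H_\lambda(\xi_1,\xi_0)\big|.
\end{equation}
The right side tends to $0$ as $p\to\infty$, and $p/q>\rho(\lambda_0)$. Hence $\rho(\lambda)>\rho(\lambda_0)$ for every $\lambda>\lambda_0$.
\end{proof}

\subsection{Completeness}
We keep the notation above, with $u$ normalized by \eqref{eq:norm}. Let $[\lambda_-,\lambda_+]$ be the step on which $\rho=p/q$. By theorem~\ref{th:stair}, $\lambda_->\lambda_0$, and $\lambda_+\to\lambda_0$ along the convergents.

\begin{proof}[Proof of theorem~\ref{th:complete}\,i)]
We show that this step is much longer than its distance to $\lambda_0$. Choose $\lambda_1\in\EE$ with $\lambda_1>\lambda_+$, so close to $\lambda_+$ that $\delta_1=q-p\omega_1\in(0,1/p)$, where $\omega_1=1/\rho(\lambda_1)$. Such parameters accumulate at $\lambda_+$ by continuity of $\rho$. Let $u_1$ be the normalized hull function at $\lambda_1$, and put
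\[
\zeta_j=u_1(1+\delta_1+j\omega_1).
\]
Then $\zeta_{j+p}-q\le\zeta_j$ for all $j$. Moreover $\zeta_p-q=u_1(1)\le d$, while $\zeta_0\ge1$.

For $1\le j\le p$, the arguments of $u$ and $u_1$ that define $\xi_j$ and $\zeta_j$ are
\[
1+\frac{jq}p-\delta\Big(1-\frac jp\Big)\qquad\text{and}\qquad1+\frac{jq}p+\delta_1\Big(1-\frac jp\Big).
\]
Since $p$ and $q$ are coprime and $\delta,\delta_1<1/p$, both lie in $(m_j,m_j+1]$, where $m_j=\lceil jq/p\rceil$. So $\xi_j$ and $\zeta_j$ lie in the same window $[m_j,m_j+d]$.

For large $p$ we have $\alpha:=\sigma_p/(1-d)<1$. Let
\[
z=(1-\alpha)\xi+\alpha\zeta,
\]
and let $y$ be the closure of $z$. Then $z_{j+p}-q-z_j\le\ell_j$ for all $j$, and
\[
y_0-z_0=z_p-q-z_0\le\ell_0-\alpha(1-d)=\ell_0-\sigma_p\le0 .
\]
Hence $y$ is nondecreasing. Also $y_j\in[m_j,m_j+d]$ for every $j\in\ZZ$, so $y_0-y_j\ge|j|q/p-2$ for $j\le0$. Thus lemma~\ref{lem:close} applies with $g=\sigma_p$.

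Let $0<a\le\partial_\lambda h_\lambda\le b$ on $[0,d]$, for $\lambda$ near $\lambda_0$. We use in turn lemma~\ref{lem:close}, convexity of $\eta$ together with \eqref{eq:thr}, and concavity of $h_{\lambda_0}$ on each window. For $1\le n\le p$ this gives
\begin{align*}
\sum_{j<n}\eta(y_n-y_j)&\le\sum_{j<n}\eta(z_n-z_j)\le(1-\alpha)h_{\lambda_0}(\xi_n)+\alpha h_{\lambda_1}(\zeta_n)\\
&\le h_{\lambda_0}(y_n)+\alpha b(\lambda_1-\lambda_0).
\end{align*}
So \eqref{eq:adm} holds at $\lambda=\lambda_0+\alpha(b/a)(\lambda_1-\lambda_0)$, and $\lambda_-\le\lambda$. Letting $\lambda_1$ decrease to $\lambda_+$, we obtain
\[
\frac{\big|\EE\cap[\lambda_0,\lambda_+]\big|}{\lambda_+-\lambda_0}\le\frac{\lambda_--\lambda_0}{\lambda_+-\lambda_0}\le\frac{b\,\sigma_p}{a(1-d)}\longrightarrow0 .
\]
No point of the Borel set $\EE$ is a density point, so $\EE$ has measure zero.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:complete}\,ii)]
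It suffices to consider $\lambda_0$ in a compact interval $J$ on which $\rho>0$. Then $\omega$ stays in a compact subset of $(0,\infty)$, and the constants below are uniform on $J$.

Put $\xi'_j=\xi_j+\ell_j=u(1+j\omega)$. By the best approximation property of $\delta$, the points $\xi_j$ and $\xi'_j$ lie in the same window for $-p<j\le0$. Say that $n$ \emph{opens} a window if $\xi_n$ and $\xi_{n-1}$ lie in different windows. For $-p+1<n\le0$, the segment from $(\xi_n,\xi_{n-1})$ to $(\xi'_n,\xi'_{n-1})$ lies in an integer translate of some $\Delta_m$, with $m$ bounded. Subtracting the equations \eqref{eq:thr} for $\xi'$ and $\xi$ gives
\begin{equation}\label{eq:lin}
\mu_n\ell_n=\sum_{j<n}\kappa_{nj}(\ell_j-\ell_n).
\end{equation}
Here $\mu_n$ is the mean of $(\partial_t+\partial_s)H$ on that segment. The coefficient $\kappa_{nj}$ is the mean of $k$ between $\xi_n-\xi_j$ and $\xi'_n-\xi'_j$, plus the mean of $-\partial_sH$ on the segment when $j=n-1$. These numbers satisfy:
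\begin{itemize}
\item $\mu_n\ge0$, and $\mu_n\ge\mu>0$ if $n$ opens a window;
\item $0<\kappa_{nj}\le C\gamma^{n-j}$, so that $\kappa_n:=\sum_j\kappa_{nj}\le C_1$;
\item $\kappa_{nj}\ge k(1)$ if $j>-p$ and $\xi_j$, $\xi_n$ share a window.
\end{itemize}
Let $\nu=\mu/(2C_1+2\mu)$. Choose $\beta\in(\gamma,1)$ so close to $1$ that
\[
\varepsilon:=C\sum_{i\ge1}\gamma^i(\beta^{-i}-1)\le\min\big(\mu/2,\ \nu k(1)\big).
\]
Let $n_1$ be the first index larger than $-p+1$ that opens a window. Then $n_1+p$ is bounded. Put $r_n=\ell_n\beta^{n_1-n}$, so that $r_n\le1$ for $n<n_1$.

We claim that, for $n_1\le n\le0$, we have $r_n\le1$, and $r_n\le1-\nu$ if $n$ opens a window. By induction, \eqref{eq:lin} gives
\[
(\mu_n+\kappa_n)r_n\le\sum_{j<n}\kappa_{nj}r_j+\varepsilon .
\]
If $n$ opens a window, then $r_n\le(\kappa_n+\mu/2)/(\kappa_n+\mu)\le1-\nu$. Otherwise, the index that opens the window of $\xi_n$ lies in $[n_1,n)$. The right side is then at most $\kappa_n-\nu k(1)+\varepsilon\le\kappa_n$. This proves the claim.

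It follows that $\ell_0\le\sigma_p\le C'\beta^p$. Since $\xi_0$ and $\xi_0+\ell_0$ share a window, the last term in \eqref{eq:dist} is $O(\ell_0)$. Hence $0<\lambda_--\lambda_0\le C''\beta^p$. So every point of $\EE\cap J$ lies within $C''\beta^p$ of the left end of a step $p/q$, for infinitely many $p$. For each $p$ only $O(p)$ values of $q$ occur. Since $\sum_pp\,\beta^{sp}<\infty$ for every $s>0$, the set $\EE\cap J$ has Hausdorff dimension zero.

Finally, let $\xi$ and $\xi'$ be two periodic limit trains for the same $\lambda$. For $\rho=p/q$ in lowest terms, the word \eqref{eq:word} does not depend on $x$ up to a shift. After an integer translation and a relabeling, $\xi_n$ and $\xi'_n$ therefore share a window for every $n$. Then \eqref{eq:lin} holds for all $n$, with the periodic sequence $\ell=\xi'-\xi$. If $\ell$ has a positive maximum, \eqref{eq:lin} at the maximum shows that $\ell$ is constant. This contradicts \eqref{eq:lin} at an index that opens a window. By symmetry $\ell=0$.
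\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Nonlinear models with a dynamic threshold}
Consider \eqref{eq:dynthr}, with $\theta>0$, $f$ Lipschitz and $C^1$, and $I$ periodic and piecewise continuous. Assume $f(0)+I(t)\ge0$, so that the potential never falls below the reset value. Then $V(t;s)\ge0$, and by the order of solutions $V(t;s)$ is nonincreasing in $s$. This is H.1.

Let $w=x_1+\dots+x_D$, where $\tau_i\dot x_i=-x_i$ and $x_i$ jumps by $a_i>0$ at each spike. This hybrid system has dimension $D+1$. Its kernel $\eta(r)=\sum a_ie^{-r/\tau_i}$ satisfies H.2. Theorems~\ref{th:inter} and~\ref{th:rot} therefore hold for every such input, for jumps of any size, and with no condition on the sign of $f'$. For $D=1$ and linear $f$, this is the model of \cite{MHR,GH,BBS} in the case where the threshold does not depend on the voltage.

Now take the setting of \cite{GKC}. Let $f'<0$ on $[0,\infty)$, with a zero in $(0,\theta)$. Let $I=A>0$ on the windows and $I=0$ elsewhere, and put $\lambda=A$. Assume that the threshold relaxes more slowly than the potential, in the sense that
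\[
f(v)+\frac{v-\theta}{\min_i\tau_i}<0\qquad\text{for }v\ge\theta .
\]
Then $v-\theta-w$ has negative derivative at any zero outside the windows, so no limit train fires there. This is H.5.

Put $P(r)=\exp\int_r^tf'(V(r';s))\,dr'$, an increasing function of $r$. The derivative $\partial_AV$ is the integral of $P$ over the part of $[s,t]$ covered by the windows. That part has positive length if $V\ge\theta$, which gives H.4. On $\Delta_m$, the variational equation gives
\[
(\partial_t+\partial_s)V=A\sum_{i=1}^m\big(P(i)-P(i-1+d)\big),
\]
which is positive for $m\ge1$. So theorem~\ref{th:complete}\,ii) applies. Moreover $\rho=0$ for small $A$, and $\rho\to\infty$ as $A\to\infty$, as one sees from \eqref{eq:adm} with $p$ spikes equally spaced in each window.

Hence, for every $D$, $d$ and period, the firing number runs through the whole Farey tree as $A$ grows. On each step with $\rho>0$ a single periodic pattern attracts all trains, and the unlocked amplitudes have Hausdorff dimension zero.

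\subsection{Linear models}
Let $\dot X=MX+I(t)e$ in $\RR^D$, with $M$ Hurwitz. The cell fires when $\langle l,X\rangle=\theta$, and then $X$ jumps to $X-R$. This is \eqref{eq:model} with
\[
\eta(r)=\langle l,e^{Mr}R\rangle,\qquad H(t,s)=h(t)=\langle l,X_{\rm per}(t)\rangle-\theta,
\]
where $X_{\rm per}$ is the periodic solution without resets. In the following examples every state $X$ gives an initial condition in our sense.

\emph{Passive dendrites.} Let $M=-C^{-1}S$, with $C$ diagonal and positive and $S$ symmetric and positive definite. Let the first compartment receive the input, fire and be reset. Then $\eta(r)$ is a positive multiple of the $(1,1)$ entry of $\exp(-C^{-1/2}SC^{-1/2}r)$. This is a sum of exponentials with positive coefficients, so H.2 holds for every dendritic tree. The kernel of the multi-timescale adaptive threshold \cite{KTS} has the same form.

\emph{Adaptation current.} Consider, with $\tau>1$, $b>0$ and an input of any period,
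\begin{equation}\label{eq:alif}
\dot v=-v-x+I(t),\qquad\tau\dot x=-x,\qquad v=1\ \longrightarrow\ v=0,\ x\to x+b .
\end{equation}
Here $\eta(r)=(1-\bar b)e^{-r}+\bar be^{-r/\tau}$, with $\bar b=b\tau/(\tau-1)$. The functions $e^{r/\tau}k$ and $-e^{r/\tau}k'$ are monotone and have positive limits. Their values at $0$ are $1-b$ and $1-b(1+\tau)/\tau$. So $\eta$ is nonincreasing exactly when $b\le1$, and H.2 holds when $b<\tau/(1+\tau)$. For a square wave, limit trains fire only during the pulses, where $h'>0$. Thus theorem~\ref{th:complete}\,ii) applies in this range of $b$.

\emph{Sinusoidal input.} Take any linear model satisfying H.2, with static gain $g_0=-\langle l,M^{-1}e\rangle>0$, and let $I=\lambda+A\sin2\pi t$. After a shift of time,
\[
h_\lambda(t)=g_0\lambda-\theta+A'\sin2\pi t,\qquad A'\ge0 .
\]
Suppose the mean input is subthreshold, that is, $\lambda<\theta/g_0$. By \eqref{eq:thr}, limit trains fire only where $h_\lambda>0$. So H.5 holds with $d=1/2$, and $h_\lambda$ is concave on the windows. By theorem~\ref{th:complete}\,i), the firing number is rational for almost every $\lambda<\theta/g_0$.

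\subsection{The role of monotonicity and convexity}
\begin{prop}\label{pro:sharp}
Consider \eqref{eq:model} with $H=h(t)$, and continuous positive kernels such that $e^{cr}\eta(r)$ is eventually nonincreasing for some $c>0$.
\begin{enumerate}[i)]
\item The firing rate is independent of the initial condition for every continuous periodic $h$, of any period, if and only if $\eta$ is nonincreasing.
\item There are a strictly decreasing $\eta$ and a $1$-periodic $h$ with a spike train that fires $2,0,2,0,\dots$ times in consecutive periods.
\end{enumerate}
\end{prop}
\begin{proof}
For a discrete periodic set $S$, put $U_S(t)=\sum_{s\in S,\,s<t}\eta(t-s)$. Suppose $S$ and $S'$ are disjoint, with
\begin{equation}\label{eq:pair}
U_S<U_{S'}\ \text{ on }S,\qquad U_{S'}<U_S\ \text{ on }S' .
\end{equation}
Suppose also that $S\cup S'$ and $U=\min(U_S,U_{S'})$ are $T$-periodic. Since $U$ is lower semicontinuous, there is a continuous $T$-periodic $h\le U$ with equality exactly on $S\cup S'$. Both $S$ and $S'$ are then spike trains for $h$, each started from its own past.

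i) Sufficiency is proposition~\ref{pro:rate}. Conversely, suppose $\eta(r_1)<\eta(r_2)$ with $0<r_1<r_2$. Take $S=T\ZZ$ and $S'=\{r_2-r_1,r_2\}+T\ZZ$, with $T$ large. Then
\[
U_S(0)=\sum_{i\ge1}\eta(iT)<\sum_{i\ge1}\eta(iT-r_2)\le U_{S'}(0).
\]
As $T\to\infty$, the pair $(U_{S'},U_S)$ tends to $(0,\eta(r_2-r_1))$ at $r_2-r_1$, and to $(\eta(r_1),\eta(r_2))$ at $r_2$. So \eqref{eq:pair} holds. The two trains fire once and twice per period.

ii) Take $\eta(r)=1/(1+e^{10(r-7/4)})$, $S=\{0,\frac12\}+2\ZZ$ and $S'=S+1$. Comparing term by term gives $U_S(0)<U_{S'}(0)$. Moreover
\[
U_S(\tfrac12)<1.1<1.9<\eta(1)+\eta(\tfrac32)<U_{S'}(\tfrac12).
\]
By symmetry \eqref{eq:pair} holds, with $T=1$.
\end{proof}

The train in ii) has $\rho=1$ and period $2$, so theorem~\ref{th:rot} fails for merely decreasing kernels. For the kernel of \eqref{eq:alif}, the function $h$ in i) can be taken piecewise linear, so it comes from a piecewise continuous current. Thus \eqref{eq:alif} has a unique firing rate for every periodic current if and only if $b\le1$.

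\section{Discussion}
For spike-triggered adaptation, the shape of the kernel determines the response to periodic forcing, and the number of variables plays no role. A nonincreasing kernel gives a unique firing rate. Under the convexity condition H.2, the period adding structure of \cite{GKC} holds in every dimension. With square waves, and with sinusoids of subthreshold mean acting on linear models, almost every parameter is locked.

The reduction does not rest on an invariant curve or on contraction of the stroboscopic map. It rests on the order of spike times, which persists through grazing and through changes in the number of spikes per period. For the same reason theorem~\ref{th:inter} holds for aperiodic inputs.

Several questions remain. We do not treat thresholds that depend on the voltage, where the multistability found in \cite{GH} shows that further hypotheses are needed. Condition H.2 excludes power-law kernels, and we do not claim that it is necessary. Finally, theorem~\ref{th:complete} covers two classes of inputs. We do not know whether the staircase is complete for every analytic input satisfying H.5.

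\end{document}
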